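\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\Rank}{\operatorname{Rank}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Simple quotients and first entrance times]{The simple quotients of the $C^*$-algebra of a locally injective surjection: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Through the work of Renault (\cite{Re}), Deaconu (\cite{De}) and Anantharaman-Delaroche (\cite{An}), every local homeomorphism of a compact metric space has a groupoid $C^*$-algebra, which for an invertible map is the usual crossed product. Thomsen (\cite{Th1}) extended the construction to locally injective surjections, so that it covers one-sided subshifts as well. Carlsen and Thomsen then proved in \cite{CT} that when the space has finite covering dimension, every simple quotient of such an algebra is
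\begin{enumerate}
\item[1)] a matrix algebra, or
\item[2)] the crossed product of a minimal homeomorphism of a finite dimensional compact metric space, or
\item[3)] purely infinite.
\end{enumerate}
In this paper we give a short proof of their theorem in its detailed form, Theorem 6.5 of \cite{CT}. The proof also shows that the trichotomy holds for all compact metric spaces. Finite dimensionality is needed only for those conclusions which themselves mention dimension; see Theorem \ref{main}.

We know of two earlier proofs of the pure infiniteness. The one in \cite{CT} writes the quotient as the crossed product of an AH-algebra by an endomorphism, excludes invariant traces, and applies the main theorem of \cite{Th3}, which requires slow dimension growth. The recent proof of Geffen, Hua and Kranz (\cite{GHK}) treats minimal local homeomorphisms. They establish dynamical comparison by means of partial actions of free groups, paradoxical towers and a small boundary property derived from finite dimensionality, and then apply a theorem of Ma (\cite{Ma}). They ask whether their results extend to arbitrary compact metrizable spaces. Proposition \ref{pi} below gives an affirmative answer as far as pure infiniteness of the $C^*$-algebra is concerned.

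Our argument rests on one elementary observation, Lemma \ref{key}: for a minimal, surjective and non-injective local homeomorphism, every non-empty open set contains finitely many disjoint open sets whose images under suitable iterates cover the space. These sets are given by a formula in terms of first entrance times. The iterates are not required to be injective on them. The lemma therefore does not assert dynamical comparison, but for the same reason there are no boundaries to control, and it is all that the $C^*$-algebra needs.

The two other parts of the proof in \cite{CT} are also shortened. There the maximal ideals are found by first classifying the gauge invariant and the primitive ideals. We pass directly from a simple quotient to a minimal set, using that the quotient has a unit, and we neither need nor recover those classifications. The dimension of the locally homeomorphic extension is estimated in \cite{CT} through a projective limit of finite-to-one extensions. We obtain the estimate from a quadratic equation satisfied by the generators of the diagonal.

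Several ingredients are borrowed. As in \cite{CT}, we reduce to local homeomorphisms by the extension constructed in \cite{Th2}. First entrance sets are familiar from Kakutani--Rokhlin towers, and ours play the role of the ranges of the isometries $S_1^tS_2$ in the Cuntz algebra (\cite{Cu}). The passage from Lemma \ref{key} to pure infiniteness follows a well-known pattern, in which a positive element is cut down to the diagonal and orthogonal pieces are added up; cf. \cite{LS}, \cite{An}, \cite{K} and \cite{RS}.

\section{The algebra and the canonical extension}\label{prelim}

We fix the notation and state the known results to be used. Let $\varphi$ be a continuous, locally injective surjection of a compact metric space $X$. For integers $n \geq 0$ and $k \geq -n$ put
$$
\Gamma_{\varphi}(k,n) = \left\{ (x,k,y) : \ x,y \in X, \ \varphi^{k+n}(x) = \varphi^n(y) \right\},
$$
with the topology inherited from $X \times X$. The union $\Gamma_{\varphi}$ of these sets is a second countable locally compact Hausdorff groupoid in which each of them is compact and open. The product is $(x,k,y)(y,l,z) = (x,k+l,z)$, the unit space $\Gamma_{\varphi}(0,0)$ is identified with $X$, and the range and source maps $r(x,k,y) = x$ and $s(x,k,y) = y$ are locally injective. A \emph{bisection} is an open set on which both are injective.

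The bounded compactly supported functions on $\Gamma_{\varphi}$ form a $*$-algebra with
$$
(fg)(\gamma) = \sum_{\gamma_1\gamma_2 = \gamma} f(\gamma_1)g(\gamma_2), \qquad f^*(\gamma) = \overline{f(\gamma^{-1})},
$$
which acts by convolution on $\bigoplus_{x \in X} l^2\left(s^{-1}(x)\right)$. By definition $C^*_r(\Gamma_{\varphi})$ is the $C^*$-algebra generated by $C_c(\Gamma_{\varphi})$ in this representation. It is unital and separable. Restriction of functions to $X$ extends to a faithful conditional expectation $P$ from $C^*_r(\Gamma_{\varphi})$ onto a $C^*$-algebra $D_{\Gamma_{\varphi}}$ of bounded functions on $X$ which contains $C(X)$; see Lemma 2.8 of \cite{Th1}.

Let $Y$ be the character space of $D_{\Gamma_{\varphi}}$. It is compact and metrizable, and the inclusion $C(X) \subseteq D_{\Gamma_{\varphi}} = C(Y)$ is dual to a continuous surjection $\pi : Y \to X$. By Proposition 4.1 and Theorem 5.4 of \cite{Th2}, the formula $\phi(y)(h) = y(h \circ \varphi)$ defines a surjective local homeomorphism $\phi$ of $Y$, and
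\begin{equation}\label{iso}
C^*_r(\Gamma_{\varphi}) \simeq C^*_r(\Gamma_{\phi}).
\end{equation}
The pair $(Y,\phi)$ is the \emph{canonical locally homeomorphic extension} of $(X,\varphi)$.

Now let $\psi$ be any surjective local homeomorphism of a compact metric space $Z$. Then $\Gamma_{\psi}$ is \'etale, $C_c(\Gamma_{\psi})$ is a dense $*$-subalgebra of $C^*_r(\Gamma_{\psi})$, and $D_{\Gamma_{\psi}} = C(Z)$. For $k \geq 0$ let $T_k \in C_c(\Gamma_{\psi})$ be the characteristic function of $\Gamma_{\psi}(k,0)$. For $g \in C(Z)$ the convolution formula shows that $T_k^*gT_k \in C(Z)$ and
\begin{equation}\label{transfer}
\left(T_k^*gT_k\right)(y) = \sum_{x \in \psi^{-k}(y)} g(x).
\end{equation}
Put $R_{\psi} = \bigcup_n \Gamma_{\psi}(0,n)$, and let $C^*_r(R_{\psi})$ be the closure of $C_c(R_{\psi})$ in $C^*_r(\Gamma_{\psi})$. We need the following standard facts.
\begin{enumerate}
\item[(A)] The groupoid $\Gamma_{\psi}$ is amenable (Lemma 3.5 of \cite{SW}). Hence $C^*_r(\Gamma_{\psi})$ is nuclear and equals the full groupoid $C^*$-algebra, so that every $*$-homomorphism from $C_c(\Gamma_{\psi})$ to a $C^*$-algebra extends to $C^*_r(\Gamma_{\psi})$ (Sections 3.2 and 4.1 of \cite{Si}).
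\item[(B)] Conjugation by the isometry $T_1(T_1^*T_1)^{-1/2}$ defines an endomorphism $\widehat{\psi}$ of $C^*_r(R_{\psi})$, and $C^*_r(\Gamma_{\psi}) \simeq C^*_r(R_{\psi}) \times_{\widehat{\psi}} \mathbb N$ (\cite{An}, or Theorem 4.6 of \cite{Th1}).
\item[(C)] If $\psi$ is a homeomorphism, then $C^*_r(\Gamma_{\psi}) \simeq C(Z) \times_{\psi} \mathbb Z$. For a minimal homeomorphism this algebra is simple when $Z$ is infinite (Theorem VIII.3.9 of \cite{Da}), and it is isomorphic to $C(\mathbb T,M_n(\mathbb C))$ when $Z$ has $n$ points.
\end{enumerate}
Fact (B) serves only to put the conclusion in the form it has in \cite{CT}.

A set $F \subseteq Z$ is \emph{totally $\psi$-invariant} when $\psi^{-1}(F) = F$, or equivalently when $r^{-1}(F) = s^{-1}(F)$. If $F$ is also closed, then $\psi|_F$ is a surjective local homeomorphism of $F$, and $\Gamma_{\psi|_F}$ is the closed subgroupoid $s^{-1}(F)$. A non-empty closed totally invariant set is \emph{minimal} when it contains no other such set, and $\psi$ is called minimal when $Z$ is.

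\section{On the maximal ideals of $C^*_r(\Gamma_{\phi})$}

\begin{prop}\label{quot}
Let $q : C^*_r(\Gamma_{\phi}) \to A$ be a $*$-homomorphism onto a non-zero simple $C^*$-algebra, and let $F \subseteq Y$ be the closed set for which $C(Y) \cap \ker q = C_0(Y \setminus F)$. Then $F$ is a minimal closed totally $\phi$-invariant set, and $A$ is a quotient of $C^*_r(\Gamma_{\phi|_F})$.
\end{prop}

\begin{proof}
The set $F$ is non-empty because $q(1) \neq 0$. Observe first that
\begin{equation}\label{kill}
f \in C_c(\Gamma_{\phi}), \ \ f|_{s^{-1}(F)} = 0 \quad \Rightarrow \quad q(f) = 0.
\end{equation}
Indeed, by a partition of unity we may assume that $f$ is supported in a bisection, and then $f^*f \in C_0(Y \setminus F)$.

If $s(\gamma) \notin F$, there is an $f$ as in \eqref{kill} which is supported in a bisection and has $f(\gamma) = 1$. Then $ff^*$ lies in $C(Y) \cap \ker q$ and has the value $1$ at $r(\gamma)$, so $r(\gamma) \notin F$. Since $\gamma$ can be replaced by $\gamma^{-1}$, it follows that $F$ is totally invariant. The restriction map $C_c(\Gamma_{\phi}) \to C_c(\Gamma_{\phi|_F})$ is therefore a $*$-homomorphism, and it is onto by Tietze's theorem. By \eqref{kill}, $q$ induces a $*$-homomorphism $C_c(\Gamma_{\phi|_F}) \to A$ with dense range. By (A) this extends to a surjection $C^*_r(\Gamma_{\phi|_F}) \to A$.

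To prove minimality, let $E \subsetneq F$ be closed and totally invariant. Then
$$
J = \left\{ f \in C_c(\Gamma_{\phi}) : \ r(\supp f) \cap E = \emptyset \right\}
$$
is a two-sided ideal in $C_c(\Gamma_{\phi})$. It contains an element of $C(Y)$ which is non-zero at a point of $F \setminus E$, so $q(J) \neq \{0\}$. As $A$ is simple, $q(J)$ is dense in $A$, and as $A$ is unital, $q(f)$ is invertible for some $f \in J$. Choose $g \in C(Y)$ with $g = 1$ on $E$ and $g = 0$ on the compact set $r(\supp f)$. Then $gf = 0$, whence $q(g) = 0$. Thus $g$ vanishes on $F$, and $E$ must be empty.
\end{proof}

\section{On the dimension of the extension}

We write $\Dim$ for covering dimension. Hurewicz's theorem on maps which lower dimension (Theorem VI 7 of \cite{HW}) says that if a continuous surjection $Y \to X$ between compact metric spaces has fibres of dimension at most $d$, then $\Dim Y \leq \Dim X + d$.

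\begin{prop}\label{dim}
The fibres of $\pi : Y \to X$ are zero-dimensional. Consequently $\Dim Y \leq \Dim X$.
\end{prop}

\begin{proof}
Consider the functions $h = P(f_1f_2 \cdots f_N)$, where $N \geq 1$ and each $f_i \in C_c(\Gamma_{\varphi})$ is supported in a bisection. They span a dense subspace of $D_{\Gamma_{\varphi}} = C(Y)$, and hence they separate the points of $Y$.

Given such an $h$, let $K$ be the compact set of composable tuples $(\gamma_1,\dots,\gamma_N)$ with $\gamma_i \in \supp f_i$ and $\gamma_1 \cdots \gamma_N \in X$. The product map $p : K \to X$ is continuous. It is also injective: the product equals $r(\gamma_1)$, which determines $\gamma_1$, hence $r(\gamma_2) = s(\gamma_1)$, hence $\gamma_2$, and so on. Thus $p$ is a homeomorphism onto a closed subset of $X$. The function $h$ vanishes outside $p(K)$, and it is continuous on $p(K)$ since
$$
h\left(p(\gamma_1,\dots,\gamma_N)\right) = f_1(\gamma_1) \cdots f_N(\gamma_N).
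$$
By Tietze's theorem some $g \in C(X)$ agrees with $h$ on $p(K)$, and then
$$
h(h-g) = 0
$$
in $D_{\Gamma_{\varphi}}$. Read in $C(Y)$, this equation says that on the fibre $\pi^{-1}(x)$ the continuous function $h$ takes no values other than $0$ and $g(x)$. Any two points of this compact fibre are therefore separated by a relatively clopen set, so the fibre is zero-dimensional. Hurewicz's theorem completes the proof.
\end{proof}

\section{Pure infiniteness and the simple quotients}

Until Theorem \ref{main}, $\psi$ denotes a \emph{minimal, surjective and non-injective} local homeomorphism of a compact metric space $Z$. The first lemma is known, cf. Proposition 4.3 of \cite{DS}, Proposition 11.1 of \cite{EV} and the proof of Lemma 3.2 in \cite{GHK}. We include the argument.

\begin{lemma}\label{trans}
Let $U \subseteq Z$ be open and non-empty.
\begin{enumerate}
\item[a)] $Z = \bigcup_{j=0}^{n-1} \psi^j(U)$ for all large $n$.
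\item[b)] There is an $x \in U$ such that $\psi^k(x) \neq \psi^l(x)$ whenever $k > l \geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The set $G = \bigcup_{j \geq 0} \psi^j(U)$ is open and $G \subseteq \psi^{-1}(G)$. The increasing union $\bigcup_k \psi^{-k}(G)$ is open, non-empty and totally invariant, so it equals $Z$. By compactness $\psi^{-k}(G) = Z$ for some $k$, and by surjectivity $G = Z$. Now use compactness again.

b) Suppose that $\psi^k = \psi^l$ on a non-empty open set $V$, where $k > l$. Then $\psi^{k-l}$ is the identity on each of the sets $\psi^j(\psi^l(V))$, and these cover $Z$ by a). This is impossible because $\psi$ is not injective. So the closed sets $\{x : \psi^k(x) = \psi^l(x)\}$ have empty interior, and b) follows from Baire's theorem.
\end{proof}

\begin{lemma}\label{key}
Every non-empty open set $U \subseteq Z$ contains pairwise disjoint open sets $U_1,\dots,U_N$ such that
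$$
Z = \psi^{k_1}(U_1) \cup \dots \cup \psi^{k_N}(U_N)
$$
for some integers $k_1,\dots,k_N \geq 0$.
\end{lemma}

\begin{proof}
Choose $x_1 \neq x_2$ with $\psi(x_1) = \psi(x_2)$, disjoint open neighbourhoods $V_1$ of $x_1$ and $V_2$ of $x_2$, and an open set $W \ni x_1$ with $\overline{W} \subseteq V_1 \cap \psi^{-1}(\psi(V_2))$. Every value taken by $\psi$ on $\overline{W}$ is also taken on $V_2$, so $\psi\left(Z \setminus \overline{W}\right) = Z$. Hence the open sets
$$
W_0 = W, \qquad W_{t+1} = \psi^{-1}(W_t) \setminus \overline{W} \quad (t \geq 0)
$$
satisfy
\begin{equation}\label{tower}
\psi(W_{t+1}) = W_t.
\end{equation}
They are pairwise disjoint, because the orbit of a point in $W_t$ enters $W$ for the first time at time $t$.

By Lemma \ref{trans} a) there is an $n$ such that $Z = \bigcup_{i=0}^{n-1} \psi^i(W) = \bigcup_{j=0}^{n-1} \psi^j(U)$. The $n^2$ open sets
$$
U_{ij} = U \cap \psi^{-n}\left(W_{in+j}\right), \qquad 0 \leq i,j < n,
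$$
are pairwise disjoint. Let $y \in Z$. Using the choice of $n$, then \eqref{tower}, and then the choice of $n$ again, we find $0 \leq i,j < n$ and points $w \in W$, $z \in W_{(i+1)n}$ and $u \in U$ such that
$$
y = \psi^i(w), \qquad w = \psi^{(i+1)n}(z), \qquad z = \psi^j(u).
$$
By \eqref{tower} we have $\psi^n(u) = \psi^{n-j}(z) \in W_{in+j}$, so $u \in U_{ij}$. Thus the sets $\psi^{i+(i+1)n+j}(U_{ij})$ cover $Z$.
\end{proof}

Recall that a simple $C^*$-algebra is \emph{purely infinite} if each non-zero hereditary $C^*$-subalgebra contains an infinite projection.

\begin{prop}\label{pi}
For every non-zero positive $a \in C^*_r(\Gamma_{\psi})$ there is a $c \in C^*_r(\Gamma_{\psi})$ with $c^*ac = 1$. The algebra $C^*_r(\Gamma_{\psi})$ is simple and purely infinite.
\end{prop}

\begin{proof}
Since $P$ is faithful we may assume that $\|P(a)\| = 1$. Choose $b = b^* \in C_c(\Gamma_{\psi})$ with $\|a - b\| < \frac14$. The open set where $P(b) > \frac12$ is non-empty, so it contains a point $x$ as in Lemma \ref{trans} b). The only element of $\Gamma_{\psi}$ with range and source $x$ is then the unit $x$. Hence the compact set
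$$
\left\{ (r(\gamma),s(\gamma)) : \ \gamma \in \supp b \setminus Z \right\}
$$
does not contain $(x,x)$. It is therefore disjoint from $U \times U$ for some open $U \ni x$ on which $P(b) > \frac12$.

Let $U_i$ and $k_i$ be given by Lemma \ref{key}. Choose non-negative $f_i \in C(Z)$ with $\{f_i > 0\} = U_i$, and set
$$
v = \sum_{i=1}^N f_iT_{k_i}.
$$
By the choice of $U$ we have $f_ibf_j = f_if_jP(b)$ for all $i,j$. Moreover $f_if_j = 0$ when $i \neq j$. Hence
$$
v^*v = \sum_i T_{k_i}^*f_i^2T_{k_i}, \qquad v^*bv = \sum_i T_{k_i}^*f_i^2P(b)T_{k_i} \geq \tfrac12 v^*v.
$$
By \eqref{transfer}, $v^*v$ is a continuous function on $Z$, and it is strictly positive because the sets $\psi^{k_i}(U_i)$ cover $Z$. It follows that
$$
v^*av \geq v^*bv - \tfrac14 v^*v \geq \tfrac14 v^*v
$$
is invertible, and $c = v(v^*av)^{-1/2}$ satisfies $c^*ac = 1$.

In particular the algebra is simple. Furthermore, $a^{1/2}c$ is an isometry, so the hereditary subalgebra generated by $a$ contains the projection $a^{1/2}cc^*a^{1/2}$, which is equivalent to $1$. It remains to see that $1$ is infinite. For this take $a$ to be a non-zero, non-invertible positive element of $C(Z)$. Then the projection is dominated by $\|c\|^2a$, and so it is different from $1$.
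\end{proof}

The detailed form of the theorem also describes $C^*_r(R_{\psi})$, in the following terminology from \cite{CT}.

\begin{defn}
A unital $C^*$-algebra is an \emph{AH-algebra} if it is the closure of an increasing union of unital subalgebras $A_n \simeq e_nC(X_n,M_{d_n}(\mathbb C))e_n$, with $X_n$ a compact metric space and $e_n$ a nowhere vanishing projection. It has \emph{no dimension growth} if one can arrange that $\sup_n \Dim X_n < \infty$ and $\min_{x} \Rank e_n(x) \to \infty$.
\end{defn}

\begin{prop}\label{AH}
$C^*_r(R_{\psi})$ is an AH-algebra. If $\Dim Z < \infty$, it has no dimension growth.
\end{prop}

\begin{proof}
The unital $*$-subalgebras $A_n = C(\Gamma_{\psi}(0,n))$ increase, and their union is $C_c(R_{\psi})$. Fix $n$, and choose non-negative $g_1,\dots,g_d \in C(Z)$ such that $\sum_i g_i^2 = 1$ and $\psi^n$ is injective on each $\supp g_i$. The row $w = (w_1,\dots,w_d)$ with entries $w_i = g_iT_n$ satisfies
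$$
ww^* = 1, \qquad w_i^*A_nw_j \subseteq C(Z), \qquad w_iC(Z)w_j^* \subseteq A_n,
$$
by the convolution formula. So $e_n = w^*w$ is a projection in $C(Z,M_d(\mathbb C))$, and $a \mapsto w^*aw$ is an isometric $*$-isomorphism of $A_n$ onto $e_nC(Z,M_d(\mathbb C))e_n$, with inverse $b \mapsto wbw^*$. By \eqref{transfer},
$$
\Rank e_n(y) = \sum_i (w_i^*w_i)(y) = \# \psi^{-n}(y).
$$
As $\psi$ is surjective, this number is positive and non-decreasing in $n$. We estimate it as in \cite{CT}. Lemma \ref{trans} a), applied to the non-empty open set of points with at least two pre-images, gives an $m$ such that $\# \psi^{-m}(y) \geq 2$ for all $y$. Then $\# \psi^{-km}(y) \geq 2^k$ for all $y$ and $k$, so $\min_y \Rank e_n(y) \to \infty$.
\end{proof}

\begin{thm}\label{main}
Let $\varphi$ be a continuous, locally injective surjection of a compact metric space $X$, with canonical locally homeomorphic extension $(Y,\phi)$. For every simple quotient $A$ of $C^*_r(\Gamma_{\varphi})$ there is a minimal closed totally $\phi$-invariant set $F \subseteq Y$, with $\Dim F \leq \Dim X$, such that one of the following holds.
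\begin{enumerate}
\item[1)] $F$ is finite and $A \simeq M_n(\mathbb C)$, where $n = \# F$.
\item[2)] $F$ is infinite, $\phi|_F$ is a minimal homeomorphism, and $A \simeq C(F) \times_{\phi|_F} \mathbb Z$.
\item[3)] $F$ is infinite, $\phi|_F$ is not injective, and
$$
A \simeq C^*_r\left(R_{\phi|_F}\right) \times_{\widehat{\phi|_F}} \mathbb N
$$
is unital, separable, nuclear, simple and purely infinite. Here $C^*_r(R_{\phi|_F})$ is an AH-algebra, and it has no dimension growth when $\Dim X < \infty$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{iso} and Proposition \ref{quot}, $A$ is a quotient of $C^*_r(\Gamma_{\phi|_F})$ for a minimal closed totally invariant set $F$. Proposition \ref{dim} gives $\Dim F \leq \Dim Y \leq \Dim X$.

If $\phi|_F$ is injective, it is a minimal homeomorphism, and (C) gives 1) or 2). If it is not, then $F$ is infinite, since a surjection of a finite set onto itself is injective. Proposition \ref{pi} shows that $C^*_r(\Gamma_{\phi|_F})$ is simple, hence isomorphic to $A$, and that it is purely infinite. The remaining assertions in 3) follow from (A), (B) and Proposition \ref{AH}.
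\end{proof}

The dimension hypothesis disappears from Corollary 6.6 of \cite{CT} as well.

\begin{cor}
Let $\varphi$ be a continuous, locally injective surjection of a compact metric space $X$ such that $C^*_r(\Gamma_{\varphi})$ is simple. This algebra is purely infinite exactly when $\varphi$ is not injective.
\end{cor}

\begin{proof}
If $\varphi$ is injective, an invariant probability measure gives a tracial state on $C(X) \times_{\varphi} \mathbb Z$. It is faithful by simplicity, so there are no infinite projections. If $\varphi(x_1) = \varphi(x_2)$ with $x_1 \neq x_2$, then the evaluations at $x_1$ and $x_2$ are distinct points of $Y$ with the same image under $\phi$. By \eqref{iso} and Proposition \ref{quot}, applied to the identity map, $\phi$ is minimal. Hence Proposition \ref{pi} applies.
\end{proof}

\end{document}
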